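\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Cb}{C^\infty_{\mathrm b}}
\newcommand{\Ha}{H_{\mathrm a}}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Adiabatic Approximation\\ for Generalised Quantum Waveguides}
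\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalised quantum waveguide is a fibre bundle embedded in an $\eps$-neighbourhood of a submanifold $B\subset\RR^{d+k}$. Two theorems of Haag, Lampart and Teufel reduce its Laplacian at low energies to an operator on $L^2(B)$. We give short, self-contained proofs of both, without the recursive construction of super-adiabatic projections. Below the second band, the Laplacian turns out to be exactly equivalent to an effective operator, where errors $\cO(\eps^N)$ were known. At energies $\cO(\eps^\alpha)$ above the bottom of the ground state band, one inequality for quadratic forms shows that the adiabatic operator gives the spectrum up to $\cO(\eps^{2+\alpha})$, where $\cO(\eps^{2+\alpha/2})$ was known.
\end{abstract}

\tableofcontents

\section{Introduction}

At low energies, the Dirichlet Laplacian on a thin tube behaves like a Schr\"odinger operator on the axis of the tube (see \cite{DE}). Haag, Lampart and Teufel \cite{HLT} extended this picture to arbitrary dimension and codimension, to cross-sections of varying shape, and to the surfaces of tubes. Their main result consists of two approximation theorems for the rescaled Laplacian $H$. The first \cite[Theorem 3.2]{HLT} provides an effective operator on the base that is equivalent to $H$ below the second band, up to errors $\cO(\eps^N)$. The second \cite[Theorem 3.3]{HLT} compares the bottom of the spectrum of $H$ with that of the explicit adiabatic operator $\Ha$.

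Both theorems are imported from the work of Lampart and Teufel \cite{LT}. There an almost invariant projection is built order by order, in the manner of space-adiabatic perturbation theory \cite{PST}. It is then cut off in energy, and functions of $H$ are compared with functions of its block diagonal part. The later account \cite{HL} follows the same scheme. A more elementary approach through quadratic forms is due to Krej\v{c}i\v{r}\'ik, Raymond, Royer and Siegl \cite{KRRS}. It does not address the first theorem. For a band with a non-degenerate minimum it gives eigenvalues up to $\cO(\eps^2)$, whereas the second theorem asserts $\cO(\eps^3)$.

Our argument can already be seen on the strip $\{|n|<f(x)\}\subset\RR^2$, where $H=-\eps^2\partial_x^2-\partial_n^2$. Let $\phi(x,\cdot)$ be the ground state of the cross-section, with eigenvalue $\lambda_0(x)$. Let $P$ project onto the products $\phi(x,n)\psi(x)$, and put $Q=1-P$. Then
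\[
H(\phi\psi)=\phi\,(-\eps^2\psi''+\lambda_0\psi)-\eps\bigl(2(\partial_x\phi)\,\eps\psi'+\eps(\partial_x^2\phi)\,\psi\bigr),
\]
and only the last bracket couples $\ran P$ to $\ran Q$. We draw two conclusions from this identity.

First, the coupling is small, while on $\ran Q$ the energy is at least the bottom $\Lambda$ of the second band. The spectral subspace of $H$ below $\Lambda-\eps$ therefore makes a small angle with $\ran P$, and a small rotation of $\ran P$ \emph{contains} it. The compression of $H$ to the rotated space reproduces the low energy part of $H$ with no error at all. There is no need to make the whole rotated space almost invariant, which is the purpose of the recursion in \cite{LT}.

Second, the bracket is controlled by the energy of $\phi\psi$ above $\inf\lambda_0$, up to a shift of order $\eps^2$. So $\ran P$ and $\ran Q$ are orthogonal up to $\cO(\eps)$ in the shifted energy inner product. Dropping the coupling then causes a \emph{relative} error $\cO(\eps^2)$ in the spectrum, and this is the second theorem.

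The tools behind these two steps are known. The angle is estimated by the argument of the $\sin\Theta$ theorem of Davis and Kahan \cite{DK}, applied after subtracting the usual first order adiabatic correction \cite{PST,LT}. The rotation is the standard unitary onto a graph subspace (see \cite{DK,AMM}). Relative quadratic bounds via Schur complements are due to Drma\v{c} and Hari \cite{DH} for matrices, and to Grubi\v{s}i\'c \cite{Gr} for forms and finite-dimensional trial spaces. Lemma~\ref{lem:relative} is a version of their argument for trial spaces of any dimension. Our contribution is the observation that these tools suffice.

We use no result of \cite{HLT,LT}. Apart from basic spectral theory, we rely only on local elliptic regularity and on the simplicity of the ground state of a Schr\"odinger operator on a connected manifold. Our effective operator is defined through a spectral projection of $H$, so the method does not replace the explicit higher order expansions of \cite{LT}, nor the results there on excited bands. Neither is part of the two theorems.

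Section~\ref{sec:geometry} describes the geometry, and Section~\ref{sec:adiabatic} states and proves the theorems. Sections~\ref{sec:massive} and~\ref{sec:hollow} are not needed for the proofs. They recover the expansions of $\Ha$ obtained in \cite{HLT}.

\section{Generalised Quantum Waveguides}\label{sec:geometry}

We work in the setting of \cite{HLT}. Let $B\subset\RR^{d+k}$ be a smooth $d$-dimensional submanifold with induced metric $g_B$. Assume that for some $r>0$ the map $(x,\nu)\mapsto x+\nu$ embeds the set of normal vectors of length less than $r$ into $\RR^{d+k}$.

\begin{Definition}
A \emph{generalised quantum waveguide} is a connected subset $M$ of this set that is a smooth fibre bundle $\pi\colon M\to B$ with compact fibres $F_x=M\cap\sN_xB\cong F$. Its metric $g^\eps$ is $\eps^{-2}$ times the pullback of the Euclidean metric under $(x,\nu)\mapsto x+\eps\nu$. It is \emph{massive} if $F_x$ is the closure of a smooth bounded domain in $\sN_xB$. It is \emph{hollow} if it is the boundary of a massive waveguide and $\dim F>0$.
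\end{Definition}

As in \cite{HLT}, only these two types are considered. In both cases $F$ is connected. For a hollow waveguide this holds because the outer boundary components of the fibres form an open and closed subset of $M$.

\begin{Definition}
$M$ is of \emph{bounded geometry} if $(B,g_B)$ is of bounded geometry, the bundle $(M,g^1)\to(B,g_B)$ has trivialisations over geodesic balls that are uniformly bounded with their inverses and all derivatives, and the embeddings of $M$ and $B$ have bounded derivatives of all orders.
\end{Definition}

We assume this throughout and use it in the following form. The base is covered, with bounded overlap, by normal coordinate balls $U_j$ of a fixed radius. There is a partition of unity with uniformly bounded derivatives, supported in the balls of half that radius. In the coordinates $(x,y)$ of $\pi^{-1}(U_j)\cong U_j\times F$, the metrics $g_B$ and $g^1$ are uniformly positive, and the two embeddings and the transition maps have uniformly bounded derivatives.

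A function or tensor is called $\Cb$ if it is bounded in these coordinates with all its derivatives, uniformly in $j$ and $\eps$. From now on $\eps$ is sufficiently small, and the constants in $\cO$ and $\lesssim$ do not depend on it.

We first compute the metric. Let $\cW$ be the Weingarten map of $B$. For $\xi\in\sT_{(x,\nu)}M$ let $w(\xi)\in\sN_xB$ be the normal part of the derivative of $\nu$ along $\xi$. The derivative of $x+\eps\nu$ along $\xi$ is $(1-\eps\cW(\nu))\pi_*\xi+\eps w(\xi)$, so
\[
g^\eps(\xi,\xi)=\eps^{-2}\bigl|(1-\eps\cW(\nu))\pi_*\xi\bigr|^2+|w(\xi)|^2 .
\]
On the fibres this is the metric $g_F$ induced by $F_x\subset\sN_xB$. Their orthogonal complement $\sH M=\{\xi: w(\xi)\perp\sT F_x\}$ does not depend on $\eps$, and we identify it with $\pi^*\sT B$. Then
\begin{equation}\label{eq:metric}
g^\eps=\eps^{-2}g_B(b\,\cdot,\cdot)\oplus g_F\,,\qquad b=(1-\eps\cW(\nu))^2+\eps^2w^*w\,.
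\end{equation}
Here $w$ is restricted to $\sH M$, where it vanishes if $M$ is massive. Put $a=b^{-1}$ and $\rho=(\det b)^{1/2}$. Both are $1+\cO(\eps)$ in $\Cb$.

The space $L^2(M)$ and the divergence refer to the measure $\dd g_F\,\dd g_B$. We write $\nabla_\sH$ for the horizontal gradient with respect to $g_B$, and $\Delta_\sV$ for the Laplacian of the fibres. With Dirichlet conditions, $-\Delta_{g^\eps}$ is unitarily equivalent to the operator $H:=\rho^{1/2}(-\Delta_{g^\eps})\rho^{-1/2}\geq0$ on $L^2(M)$. By \eqref{eq:metric} and the product rule,
\[
H=-\Delta_\sV-\eps^2\dive a\nabla_\sH+\rho^{-1/2}\bigl(\Delta_\sV\rho^{1/2}\bigr)+\eps^2\rho^{-1/2}\dive\bigl(a\nabla_\sH\rho^{1/2}\bigr).
\]
As in \cite{HLT}, the fibre operator is
\[
H_F:=-\Delta_\sV\quad\text{(massive)},\qquad
H_F:=-\Delta_\sV+\rho^{-1/2}\bigl(\Delta_\sV\rho^{1/2}\bigr)\quad\text{(hollow)},
\]
again with Dirichlet conditions. It is non-negative in both cases. For a massive waveguide $\rho=\det(1-\eps\cW(\nu))$ is a polynomial in $\eps\nu$ on a flat fibre, so $\Delta_\sV\rho^{1/2}=\cO(\eps^2)$ in $\Cb$. Hence in both cases
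\begin{equation}\label{eq:H}
H=H_F+\eps^2\bigl(-\dive a\nabla_\sH+V\bigr),\qquad V\in\Cb\,.
\end{equation}
We fix $c_0\geq1+\sup|V|$, independent of $\eps$.

Finally, put $D_i=\eps\partial_{x^i}$. Let $\|u\|_m^2$ be the sum over all charts of the squared $L^2$-norms of the derivatives of $u$ of order at most $m$ in $D$ and $\partial_y$. This defines scaled Sobolev spaces $W^m(M)$, and likewise $W^m(B)$.

After the substitution $x=\eps x'$, the operator $H$ is uniformly elliptic with uniformly smooth coefficients. For such operators, the local $W^{m+2}$-norm of a weak solution with Dirichlet conditions is bounded by the $W^m$-norm of the right hand side and the $L^2$-norm of the solution on a slightly larger set. The constant depends only on the sets, the ellipticity and the bounds on the coefficients \cite[Section 6.3]{Ev}. Apply this on the sets (unit $x'$-ball)${}\times F$ and sum. The result is that $D(H)=W^2(M)\cap W^1_0(M)$ and
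\begin{equation}\label{eq:elliptic}
\|u\|_{m+2}\lesssim\|Hu\|_m+\|u\|\qquad\text{for }u\in D(H)\text{ with }Hu\in W^m(M).
\end{equation}
In particular, $\|\cdot\|_2$ is uniformly equivalent to the graph norm of $H$.

\section{Adiabatic Perturbation Theory}\label{sec:adiabatic}

Let $\lambda_0(x)<\lambda_1(x)$ be the two lowest eigenvalues of $H_F$ on $F_x$, and let $\phi$ be the positive, fibrewise normalised ground state. Put
\[
\Lambda_0:=\inf_B\lambda_0\,,\qquad\Lambda:=\inf_B\lambda_1\,.
\]
The isometry $J\colon L^2(B)\to L^2(M)$, $J\psi=\phi\psi$, defines the projections $P=JJ^*$ and $Q=1-P$. The \emph{adiabatic operator} is $\Ha:=J^*HJ$. We will see that it is self-adjoint on $W^2(B)$.

\begin{Theorem}\label{thm:exact}
Let $M$ be a waveguide of bounded geometry. There is a unitary $U_\eps$ on $L^2(M)$ with the following properties.
\begin{enumerate}
\item[(a)] With $P_\eps:=U_\eps PU_\eps^*$, the operators $U_\eps-1$, $U_\eps^*-1$ and $P_\eps-P$ are $\cO(\eps)$ in $\cL(L^2(M),D(H))$. In particular, $U_\eps$ and $P_\eps$ are uniformly bounded on $D(H)$.
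\item[(b)] $\Heff:=J^*U_\eps^*HU_\eps J$ is self-adjoint on $W^2(B)$, and $\Heff-\Ha=\cO(\eps^2)$ in $\cL(L^2(B))$.
\item[(c)] For every locally bounded Borel function $\chi$ that vanishes on $[\Lambda-\eps,\infty)$,
\[
\chi(H)=U_\eps J\,\chi(\Heff)\,J^*U_\eps^*\,.
\]
In particular, $\sigma(H)$ and $\sigma(\Heff)$ coincide below $\Lambda-\eps$.
\end{enumerate}
\end{Theorem}

A fixed $\chi\in C_0^\infty((-\infty,\Lambda))$ is admissible for small $\eps$. (For hollow waveguides $\Lambda$ varies by $\cO(\eps)$, and a fixed $\chi$ refers to its limit.) Applying (c) to $t\chi(t)$ gives \cite[Theorem 3.2]{HLT} for all $N$ at once, with error zero and with no condition on the powers of $\chi$. Applying it to $\mathrm{e}^{-\mathrm{i}st}\chi(t)$ identifies the two dynamics for all times $s$.

\begin{Theorem}\label{thm:low}
Let $M$ be a waveguide of bounded geometry, $0<\alpha\leq2$, $C>0$ and $I:=(-\infty,\Lambda_0+C\eps^\alpha]$.
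\begin{enumerate}
\item[(a)] Uniformly, every point of $\sigma(H)\cap I$ is within $\cO(\eps^{2+\alpha})$ of $\sigma(\Ha)$, and every point of $\sigma(\Ha)\cap I$ is within $\cO(\eps^{2+\alpha})$ of $\sigma(H)$.
\item[(b)] Suppose that, for some $\delta>0$ and all small $\eps$, the spectral projection of $\Ha$ for $(-\infty,\Lambda_0+(C+\delta)\eps^\alpha]$ has finite rank. Let $\mu_0\leq\dots\leq\mu_n$ be the eigenvalues of $\Ha$ in $I$. Then $H$ has at least $n+1$ eigenvalues below its essential spectrum. The lowest ones, $\nu_0<\nu_1\leq\dots\leq\nu_n$, satisfy
\[
0\leq\mu_j-\nu_j=\cO(\eps^{2+\alpha})\qquad\text{uniformly in }j.
\]
\end{enumerate}
\end{Theorem}

This is \cite[Theorem 3.3]{HLT}, with the exponent $2+\alpha/2$ in (a) improved to $2+\alpha$.

\begin{Remark}
In \cite{HLT}, part (a) is written as a distance between $\sigma(H)\cap I$ and $\sigma(\Ha)\cap I$. This has to be read as in (a), allowing the nearby spectral point to lie just outside $I$. For the truncated sets themselves the claim can fail.

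Take the unit circle $B\subset\RR^2$, $F=[-\frac12,\frac12]$ and $\alpha=C=1$. On the $\ell$-th Fourier mode, $H$ acts as $-\partial_n^2+\eps^2(\ell^2-\frac14)(1+\eps n)^{-2}$. The lowest eigenvalue of this operator is strictly below the corresponding eigenvalue of $\Ha$, because $\phi$ is not an eigenfunction. Both equal $\pi^2+\eps^2(\ell^2-\frac14)(1+\cO(\eps))$. For large $\ell$, choose $\eps\sim\ell^{-2}$ so that the smaller one is the endpoint $\pi^2+\eps$ of $I$. Then the larger one is outside $I$, and the nearest point of $\sigma(\Ha)\cap I$ is at distance about $2\ell\eps^2\sim2\eps^{3/2}$.
\end{Remark}

\subsection{The Ground State Band}

\begin{Lemma}\label{lem:band}
The function $\lambda_1$ is uniformly bounded, and $\lambda_1-\lambda_0\geq\gamma$ for a constant $\gamma>0$. Both $\lambda_0$ and $\phi$ are $\Cb$. If $c\in\Cb(U_j\times F)$ is fibrewise orthogonal to $\phi$, then the solution $f\perp\phi$ of the Dirichlet problem $(H_F-\lambda_0)f=c$ is $\Cb$.
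\end{Lemma}

\begin{proof}
As $j$, $x$ and $\eps$ vary, the metrics and potentials defining $H_F$ range over a precompact set of smooth metrics and potentials on $F$, by Arzel\`a--Ascoli. On its closure, $\lambda_0$ and $\lambda_1$ are continuous by the min-max principle, and $\lambda_0<\lambda_1$ because $F$ is connected. This proves the first claim.

Fix $x_0$ and let $|z-\lambda_0(x_0)|=\gamma/2$. By elliptic regularity on $F$, the resolvent $R(z)=(H_F-z)^{-1}$ at $x_0$ is uniformly bounded from $W^m(F)$ to $W^{m+2}(F)$, for each $m$. So are all its $x$-derivatives at $x_0$, since $\partial_xR=-R(\partial_xH_F)R$. For $x$ near $x_0$, the function $\phi(x)$ is the normalisation of $-\frac1{2\pi\mathrm i}\oint R(z)\phi(x_0)\,\dd z$. Moreover
\[
\lambda_0=\langle\phi,H_F\phi\rangle_{L^2(F_x)}\,,\qquad f=\frac1{2\pi\mathrm i}\oint\frac{R(z)c}{z-\lambda_0}\,\dd z\,.
\]
Differentiate these formulas at $x_0$ and use the Sobolev embedding on $F$.
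\end{proof}

Both theorems rest on one identity. Let $f\in\Cb(U_j\times F)$ and let $\psi$ depend only on $x$. Expand \eqref{eq:H} by the product rule, using $a=1+\cO(\eps)$. With $L:=\lambda_0-g_B^{il}D_iD_l$ this gives
\begin{equation}\label{eq:basic}
H(f\psi)=\bigl((H_F-\lambda_0)f\bigr)\psi+fL\psi+\eps\bigl(\eps r\psi+r^iD_i\psi+r^{il}D_iD_l\psi\bigr),
\end{equation}
where $r,r^i,r^{il}\in\Cb$ depend on $f$ but not on $\psi$.

Let $\cD^m$ be the class of operators, from functions on $B$ to functions on $M$ or $B$, that have the form $\sum_{|\beta|\leq m}c_\beta D^\beta$ with $c_\beta\in\Cb$ in every chart. Such an operator and its formal adjoint are uniformly bounded from $W^{s+m}$ to $W^s$. Taking the adjoint produces no boundary terms, because $y$ is not differentiated.

Since $J\in\cD^0$ and $\phi$ vanishes on $\partial M$, the projection $P$ is uniformly bounded on each $W^m(M)$ and preserves $W^1_0(M)$. Take $f=\phi$ in \eqref{eq:basic} and apply $J^*$ and $Q$. Locally, this gives
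\begin{equation}\label{eq:T}
\Ha-L\in\eps\cD^2,\qquad T:=QHJ=\eps\bigl(\eps c+c^iD_i+c^{il}D_iD_l\bigr)\in\eps\cD^2,
\end{equation}
where $c,c^i,c^{il}\in\Cb$ are fibrewise orthogonal to $\phi$. On $D(H)$ we thus have
\begin{equation}\label{eq:blocks}
J^*H=\Ha J^*+T^*,\qquad QH=TJ^*+QHQ\,,\qquad [H,P]=TJ^*-JT^*.
\end{equation}
The operator $TJ^*+JT^*$ is symmetric and $\cO(\eps)$ from $D(H)$ to $L^2(M)$. By the Kato--Rellich theorem, $PHP+QHQ$ is self-adjoint on $D(H)$, and hence $\Ha$ is self-adjoint on $W^2(B)$.

\subsection{The Effective Hamiltonian}

Let $E$ be the spectral projection of $H$ for $(-\infty,\Lambda-\eps)$. Since $H\geq0$ and $\Lambda\geq\gamma$, we have $\|HE\|\leq\Lambda-\eps$. By \eqref{eq:elliptic}, $E$ is uniformly bounded from $L^2(M)$ to $W^4(M)$.

\begin{Lemma}\label{lem:angle}
$QE=\cO(\eps)$ in $\cL(L^2(M),D(H))$.
\end{Lemma}

\begin{proof}
Write $T=\eps\sum_{|\beta|\leq2}c_\beta D^\beta$ locally, and let $Y\psi\perp\phi$ be the fibrewise solution of $(H_F-\lambda_0)Y\psi=T\psi$. By Lemma~\ref{lem:band}, $Y=\eps\sum f_\beta D^\beta$, where $f_\beta\in\Cb$ vanishes on $\partial M$ and $(H_F-\lambda_0)f_\beta=c_\beta$. In particular $Y$ maps $W^4(B)$ into $D(H)\cap\ran Q$.

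Apply \eqref{eq:basic} to each term $f_\beta D^\beta\psi$. This gives $HY=T+\eps\sum f_\beta LD^\beta$ modulo $\eps^2\cD^4$. Since $[L,D^\beta]\in\eps\cD^3$ and $\Ha-L\in\eps\cD^2$, we get
\[
HY-Y\Ha-T\in\eps^2\cD^4 .
\]
Now put $Z:=(Q+YJ^*)E$. By \eqref{eq:blocks},
\[
QHZ-Z\,HE=Q(HY-Y\Ha-T)J^*E-YT^*E=\cO(\eps^2)\quad\text{in }\cL(L^2(M)).
\]
The range of $Z$ lies in $D(H)\cap\ran Q$. On this space \eqref{eq:H} gives $\langle v,Hv\rangle\geq(\Lambda-c_0\eps^2)\|v\|^2$, and so $\|QHv\|\geq(\Lambda-c_0\eps^2)\|v\|$. Therefore
\[
(\Lambda-c_0\eps^2)\|Z\|\leq\|QHZ\|\leq(\Lambda-\eps)\|Z\|+\cO(\eps^2).
\]
Thus $Z=\cO(\eps)$, and $QE=Z-YJ^*E=\cO(\eps)$ in $\cL(L^2(M))$. Finally, $HQE=QE\,HE-[H,P]E$ is $\cO(\eps)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $\|EQE\|=\cO(\eps^2)$, we can define
\[
G:=(1-EQE)^{-1}E\,,\qquad A:=QGP-PGQ\,,\qquad U_\eps:=(1+A)(1-A^2)^{-1/2}.
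\]
The operator $G=EGE$ is self-adjoint and uniformly bounded. So $A$ is skew-adjoint and $U_\eps$ is unitary.

(a) Both $QGP=(QE)GP$ and $PGQ=PEG(QE)^*$ are $\cO(\eps)$ from $L^2(M)$ to $D(H)$, by Lemma~\ref{lem:angle}. Hence so is $A$. By functional calculus,
\begin{equation}\label{eq:U}
U_\eps=1+A+A^2S\,,\qquad U_\eps^*=1-A+A^2S^*,\qquad\|S\|\lesssim1 .
\end{equation}
This proves (a), because $P_\eps-P=(U_\eps-1)PU_\eps^*+P(U_\eps^*-1)$.

(b) Put $X:=(U_\eps-1)J$. On $W^2(B)$ we have
\[
\Heff-\Ha=J^*HX+(J^*HX)^*+X^*HX\,.
\]
The last term is $\cO(\eps^2)$ by (a). Since $AJ=QAJ$, equation \eqref{eq:U} gives $J^*HX=T^*AJ+J^*HA^2SJ=\cO(\eps^2)$. So $\Heff$ is a bounded symmetric perturbation of $\Ha$ of the stated size.

(c) We have $GPE=G(1-EQE)E=E$, and therefore
\[
(1+A)PE=PE+QE=E\,.
\]
As $A^2$ commutes with $P$, it follows that $\ran P_\eps=(1+A)\ran P\supset\ran E$.

The map $U_\eps J$ identifies $\Heff$ with the compression $H'=P_\eps HP_\eps$ on $\ran P_\eps$. Since $E\leq P_\eps$ and $E$ commutes with $H$, the projection $E$ reduces $H'$, and $H'=H$ on $\ran E$. The rest of $\ran P_\eps$ lies in $\ker E$, where $H\geq\Lambda-\eps$. So $H'\geq\Lambda-\eps$ on that part. Consequently $\chi(H')P_\eps=\chi(H')E=\chi(H)E=\chi(H)$, which is the claimed identity. Taking for $\chi$ the indicator functions of intervals gives the equality of the spectra.
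\end{proof}

\subsection{Small Energies}

This subsection does not use the previous one. Let $q$ be the quadratic form, on $W^1_0(M)$, of
\[
K:=H-\Lambda_0+c_0\eps^2\geq\eps^2 .
\]

\begin{Lemma}\label{lem:coupling}
For $p\in PW^1_0(M)$ and $v\in QW^1_0(M)$,
\begin{equation}\label{eq:angle}
q(v)\geq\gamma\|v\|^2,\qquad|q(p,v)|\leq\eta\sqrt{q(p)\,q(v)}\,,
\end{equation}
with $\eta=\cO(\eps)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:H}, in the sense of forms,
\[
q(u)\geq\tfrac12\eps^2\|\nabla_\sH u\|^2+\eps^2\|u\|^2+\langle u,(H_F-\Lambda_0)u\rangle\,.
\]
This gives $q(v)\geq\gamma\|v\|^2$, and then $\|v\|_1^2\lesssim q(v)+\|v\|^2\lesssim q(v)$. For $p=\phi\psi$ we have $\phi\nabla\psi=\nabla_\sH p-\psi\nabla_\sH\phi$, so the same inequality gives $\eps\|\psi\|+\eps\|\nabla\psi\|\lesssim q(p)^{1/2}$.

By density we may take $\psi\in C_0^\infty(B)$, and then $q(p,v)=\langle T\psi,v\rangle$. Insert the partition of unity, and integrate by parts once in the second order term of \eqref{eq:T}. This yields
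\[
|q(p,v)|\lesssim\eps\,\bigl(\eps\|\psi\|+\eps\|\nabla\psi\|\bigr)\|v\|_1\lesssim\eps\sqrt{q(p)\,q(v)}\,.\qedhere
\]
\end{proof}

The rest is abstract. We write $e_0\leq e_1\leq\dots$ for the min-max values of a semibounded operator. Those below the essential spectrum are its eigenvalues, and $e_j$ tends to the bottom of the essential spectrum (to $+\infty$ if that is empty) \cite[Section XIII.1]{RS}.

\begin{Lemma}\label{lem:relative}
Let $K$ be self-adjoint with a positive lower bound and with form $q$. Let $P=1-Q$ be an orthogonal projection that preserves the form domain, and assume \eqref{eq:angle} with $0<\eta\leq\frac14$. Let $K_P$ and $K_Q$ be the operators defined by restricting $q$ to $\ran P$ and $\ran Q$.
\begin{enumerate}
\item[(a)] If $\kappa\leq\gamma/2$ lies in the spectrum of one of $K$ and $K_P$, then it is within $4\eta^2\kappa$ of the spectrum of the other.
\item[(b)] $\min\{(1-2\eta^2)e_j(K_P),\gamma/2\}\leq e_j(K)\leq e_j(K_P)$ for all $j$.
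\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{eq:angle}, the operator $N:=K^{1/2}(K_P\oplus K_Q)^{-1/2}$ is bounded and boundedly invertible. More precisely, $N^*N=1+\Gamma+\Gamma^*\geq1-\eta$, with $\Gamma\colon\ran P\to\ran Q$ of norm at most $\eta$. Hence
\begin{equation}\label{eq:matrix}
N^*(1-\kappa K^{-1})N=\begin{pmatrix}1-\kappa K_P^{-1}&\Gamma^*\\ \Gamma&1-\kappa K_Q^{-1}\end{pmatrix}.
\end{equation}
The lower right block is at least $\frac12$. So \eqref{eq:matrix} is invertible if and only if the self-adjoint Schur complement
\[
\Sigma:=1-\kappa K_P^{-1}-\Gamma^*(1-\kappa K_Q^{-1})^{-1}\Gamma
\]
is invertible, and in that case $\Sigma^{-1}$ is the upper left block of the inverse. Also, $\Sigma$ is within $2\eta^2$ of $1-\kappa K_P^{-1}$ in norm.

If $\kappa\in\sigma(K)$, then $0\in\sigma(\Sigma)$, so $\dist(0,\sigma(1-\kappa K_P^{-1}))\leq2\eta^2$. If $\kappa\in\sigma(K_P)\setminus\sigma(K)$, then $\dist(0,\sigma(\Sigma))\leq2\eta^2$, so
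\[
\frac1{2\eta^2}\leq\|\Sigma^{-1}\|\leq\frac{\|(1-\kappa K^{-1})^{-1}\|}{1-\eta}\,.
\]
In either case the other operator has a spectral point $\lambda$ with $|1-\kappa/\lambda|\leq3\eta^2$. This implies $|\lambda-\kappa|\leq4\eta^2\kappa$.

(b) The upper bound holds because the form of $K_P$ is a restriction of $q$. The lower bound follows from the min-max principle and
\[
q(p+v)\geq q(p)+q(v)-2\eta\sqrt{q(p)\,q(v)}\geq(1-2\eta^2)\,q(p)+\tfrac\gamma2\|v\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Lemma~\ref{lem:relative} applies with $\eta=\cO(\eps)$, and $J$ identifies $K_P$ with $\Ha-\Lambda_0+c_0\eps^2$. A spectral point $t\in I$ of $H$ or $\Ha$ corresponds to
\[
\kappa=t-\Lambda_0+c_0\eps^2\leq(C+c_0)\eps^\alpha<\gamma/2\,.
\]
So part (a) of the lemma proves (a).

For (b), let $j\to\infty$ in part (b) of the lemma. This gives
\[
\inf\sigma_{\mathrm{ess}}(H)\geq\Lambda_0+(C+\delta)\eps^\alpha-\cO(\eps^{2+\alpha})>\Lambda_0+C\eps^\alpha .
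\]
For $j\leq n$, the value $\nu_j:=e_j(H)\leq\mu_j$ is therefore an eigenvalue below the essential spectrum. Again by the lemma,
\[
\mu_j-\nu_j\leq2\eta^2(\mu_j-\Lambda_0+c_0\eps^2)=\cO(\eps^{2+\alpha}).
\]
The eigenvalue $\nu_0$ is simple because $M$ is connected.
\end{proof}

\section{Massive Quantum Waveguides}\label{sec:massive}

For either type of waveguide, put $\bar a:=\int_{F_x}\phi^2a$. Inserting $\nabla_\sH(\phi\psi)=\phi\nabla\psi+\psi\nabla_\sH\phi$ into the form of \eqref{eq:H} gives the exact formula
\begin{equation}\label{eq:Ha}
\Ha=\lambda_0+\eps^2\Bigl(-\dive_B\bar a\nabla+\int_{F_x}\bigl(g_B(\nabla_\sH\phi,a\nabla_\sH\phi)+V\phi^2\bigr)-\dive_B\int_{F_x}\phi\,a\nabla_\sH\phi\Bigr).
\end{equation}
In this section and the next, remainders in $\Ha$ are measured from the unscaled second Sobolev space of $B$ to $L^2(B)$.

Let $M$ be massive. Then $a=1+2\eps\cW(\nu)+\cO(\eps^2)$. Write $\cW_s$ for $\cW$ evaluated on the $s$-th vector of an orthonormal normal frame. Expanding $\log\rho=\tr\log(1-\eps\cW(\nu))$ in the definition of $V$ gives $V=V_0+\eps V_1(\nu)+\cO(\eps^2)$, where
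\begin{align*}
V_0&=\tfrac14\sum_{s=1}^k\bigl((\tr\cW_s)^2-2\tr(\cW_s^2)\bigr),\\
V_1(\nu)&=\sum_{s=1}^k\bigl(\tfrac12\tr(\cW_s)\tr(\cW_s\cW(\nu))-\tr(\cW_s^2\cW(\nu))\bigr)-\tfrac12\dive\nabla_\sH\tr\cW(\nu).
\end{align*}
Horizontal transport is parallel transport in $\sN B$, so it is a linear isometry of the normal spaces. Hence $V_1$ is linear in $\nu$. Since $\phi$ vanishes on $\partial M$, we also get $\int_{F_x}\phi\nabla_\sH\phi=\frac12\nabla\int_{F_x}\phi^2=0$, and $\dive_B$ may be taken under the last integral in \eqref{eq:Ha}. With the centre of mass $\bar\nu:=\int_{F_x}\phi^2\nu$, the result is
\begin{align*}
\Ha={}&\lambda_0+\eps^2\Bigl(-\Delta_{g_B}+V_0+\int_{F_x}|\nabla_\sH\phi|^2\Bigr)\\
&+\eps^3\Bigl(V_1(\bar\nu)-2\dive_B\cW(\bar\nu)\nabla-2\int_{F_x}\phi\dive\bigl(\cW(\nu)\nabla_\sH\phi\bigr)\Bigr)+\cO(\eps^4).
\end{align*}
The two potentials in the first line are the bending and adiabatic potentials of \cite{HLT}.

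\section{Hollow Quantum Waveguides}\label{sec:hollow}

For a hollow waveguide $\lambda_0=0$ and $\phi=(\rho/m)^{1/2}$, where $m(x):=\int_{F_x}\rho$. Undoing the conjugation by $\rho^{1/2}$ turns $\phi\psi$ into $m^{-1/2}\psi$, which is constant on the fibres. Its Dirichlet energy is
\[
\langle\psi,\Ha\psi\rangle=\eps^2\int_Bm\,\bigl|\bar a^{1/2}\nabla(m^{-1/2}\psi)\bigr|^2 .
\]
Hence, exactly,
\[
\Ha=\eps^2\Bigl(-\dive_B\bar a\nabla+m^{-1/2}\dive_B\bigl(\bar a\nabla m^{1/2}\bigr)\Bigr).
\]
Let $|F_x|$ be the volume of the fibre and $\bar\nu$ its barycentre. By \eqref{eq:metric}, $\bar a=1+2\eps\cW(\bar\nu)+\cO(\eps^2)$ and $m=|F_x|\,(1-\eps\tr\cW(\bar\nu))+\cO(\eps^2)$. We obtain the operator found in \cite{HLT},
\[
\Ha=\eps^2\Bigl(-\Delta_{g_B}+\tfrac12\Delta_{g_B}\log|F_x|+\tfrac14\bigl|\nabla\log|F_x|\bigr|^2\Bigr)+\cO(\eps^3),
\]
and the remainder is $\cO(\eps^4)$ if $\bar\nu=0$.

\end{document}
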